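\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{A Necessary and Sufficient Condition for Consistency of\\ Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a sample principal component is consistent, for an arbitrary population spectrum $\lambda_1\ge\dots\ge\lambda_d$, an arbitrary sample size $n$ and an arbitrary index $j\le\min(n,d)$. If the standardized scores are i.i.d.\ with finite fourth moment, the squared sine of the angle between the $j$th sample and population eigenvectors has the order of $\min(1,\nu_j)$, where
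\[
\nu_j=\frac1{n-j+1}\sum_{k\ne j}\frac{\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2}.
\]
The lower bound holds for every score distribution. The upper bound holds if $n-j\to\infty$ or the distribution has no atoms. Consistency is then equivalent to $\nu_j\to0$. The same is true of subspace consistency for tiers of boundedly many comparable eigenvalues. When the relative gaps at $\lambda_j$ are of larger order than $n^{-1/2}$ and $j/n$ stays away from $1$, we also find the limiting angle, and with it the exact threshold for strong inconsistency.
\end{abstract}

\noindent\emph{AMS subject classification:} Primary 62H25; secondary 60B20.\\
\emph{Keywords:} PCA, high dimension, consistency, phase transition, barrier method.

\section{Introduction}

Principal Component Analysis (PCA) estimates the eigenvectors $u_j$ of a $d\times d$ covariance matrix by the eigenvectors $\hat u_j$ of the sample covariance matrix of $n$ observations. The most basic question about it is when the angle between $\hat u_j$ and $u_j$ is small. Answers were first obtained separately in three domains:
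\begin{enumerate}
\item[(a)] the \textbf{classical} domain, with $d$ fixed and $n\to\infty$ \cite{And};
\item[(b)] the \textbf{random matrix} domain, with $d$ proportional to $n$ \cite{Paul,Nad,BGN};
\item[(c)] the \textbf{high dimension low sample size} domain, with $n$ fixed and $d\to\infty$ \cite{JM}.
\end{enumerate}
Shen, Shen and Marron \cite{SSM} joined these domains. Their main result (Theorem 4.3 of the arXiv version) concerns finitely many spikes, grouped into well separated tiers, above an asymptotically flat bulk. It gives subspace consistency when $d/(n\lambda_j)\to0$ and strong inconsistency when $d/(n\lambda_j)\to\infty$. Later work on spike models treats the boundary between these cases \cite{SSZM,WF}, growing numbers of spikes \cite{CHP,Dia}, and extreme values of $d/n$ \cite{BKYY,Fel}.

A second line of work dispenses with the spike model. Koltchinskii and Lounici \cite{KL} use the effective rank, and Jirak and Wahl \cite{JW} use the relative rank. For sub-Gaussian data, Wahl's perturbation bounds \cite{Wahl1} apply when
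\begin{equation}\label{eq:wahl}
\frac{\lambda_j}{g_j}\Big(\frac{\lambda_j}{g_j}+\sum_{k\neq j}\frac{\lambda_k}{|\lambda_j-\lambda_k|}\Big)\le cn,\qquad g_j=\min_{k\ne j}|\lambda_j-\lambda_k|.
\end{equation}
Wahl \cite{Wahl2} also proved Gaussian minimax lower bounds built from the terms $\lambda_j\lambda_k/(n(\lambda_j-\lambda_k)^2)$. Most recently, Dinh, Le and Ho \cite{DLH} obtained matching bounds and a consistency criterion for $\hat u_1$. They assume sub-Gaussian coordinates and a bounded number of eigenvalues above $\lambda_1/2$.

This paper shows that, in the sampling model of \cite{SSM}, one number decides the question for every spectrum and every index:
\begin{equation}\label{eq:nu}
\nu_j=\frac1{n-j+1}\sum_{k\ne j}\frac{\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2}.
\end{equation}
The sum is the classical asymptotic variance of $\hat u_j$ \cite{And}. It turns out to give the correct order even when \eqref{eq:wahl} fails. The denominator says that each larger eigenvalue uses up one observation. Two examples illustrate the result.

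\begin{example}[Spike models]\label{ex:1}
Suppose that there are finitely many spikes, whose consecutive ratios stay away from $1$, and that the remaining eigenvalues equal $1$ and make up at least half of the spectrum. Let $\lambda_j$ be a spike, and let the smallest spike stay away from $1$.
\begin{itemize}
\item \textbf{Previous results.} In \cite{SSM} the squared sine is bounded by $o(a_j)+O((1\vee d/n)/\lambda_j)$, where $a_j=\max_{k\le j}\lambda_{k+1}/\lambda_k$.
\item \textbf{New results.} Its exact order is the minimum of $1$ and
$n^{-1}(\lambda_j/\lambda_{j-1}+\lambda_{j+1}/\lambda_j+d/\lambda_j)$, with the first term absent for $j=1$.
\end{itemize}
\end{example}

\begin{example}[Spectra without a flat bulk]
Consider (i) $\lambda_k=k^{-\alpha}$ with $\alpha>1$; (ii) $\lambda_k=e^{-k}$; (iii) $\lambda_1=1$, $\lambda_2=1-n^{-2/5}$, followed by $\lfloor n^{1/2}\rfloor$ eigenvalues equal to $1-n^{-1/5}$.
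\begin{itemize}
\item \textbf{Previous results.} Condition \eqref{eq:wahl} requires $j^2\log j\le c'n$ in (i) and $j\le c'n$ in (ii), for a small constant $c'$. It fails for $j=1$ in (iii), where the leading block is also unbounded.
\item \textbf{New results.} In (i), $\hat u_j$ is consistent if and only if $j=o(\sqrt n)$. In (ii), it is consistent if and only if $n-j\to\infty$, and the squared sine has order $1/(n-j+1)$. In (iii), $\hat u_1$ is consistent and the squared sine has order $n^{-1/10}$.
\end{itemize}
\end{example}

Section~\ref{sec:not} fixes notation. Section~\ref{sec:single} states the results for single components, and Section~\ref{sec:tier} extends the consistency theorem to tiers. Section~\ref{sec:disc} discusses the hypotheses and what remains open. The proofs are in Section~\ref{sec:proofs}.

\section{Notation and Concepts}\label{sec:not}

\subsection{Notation}
Let $\Sigma$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d>0$, $d\ge2$, and orthonormal eigenvectors $u_k$. Zero eigenvalues may be discarded. The following is assumed throughout.

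\begin{assumption}
The observations are $X_i=\sum_{k=1}^d\lambda_k^{1/2}z_{k,i}u_k$, $i=1,\dots,n$. The scores $z_{k,i}$ are i.i.d.\ from a fixed distribution with mean $0$, variance $1$ and fourth moment $\kappa<\infty$.
\end{assumption}

Put $X=[X_1,\dots,X_n]$. The eigenpairs of $\hat\Sigma=n^{-1}XX^T$ are $(\hat\lambda_i,\hat u_i)$, in decreasing order, with ties broken by any measurable rule. Limits are taken along arbitrary sequences of $(n,d,\Sigma,j)$, and $n$ need not grow unless this is stated. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when also $b\lesssim a$.

\subsection{Concepts}
The vector $\hat u_j$ is \textbf{consistent} if $\langle\hat u_j,u_j\rangle^2\to1$ in probability, and \textbf{strongly inconsistent} if $\langle\hat u_j,u_j\rangle^2\to0$ in probability.

For an integer $q\ge1$, a \textbf{$q$-tier} is a set $H=\{p+1,\dots,p+m\}\subsetneq\{1,\dots,d\}$ with $p+m\le n$, $1\le m\le q$ and $\lambda_{p+1}\le q\lambda_{p+m}$. Put
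\[
N=n-p,\qquad L_H=\sum_{i\in H}\sum_{k\notin H}\langle\hat u_i,u_k\rangle^2,\qquad
\nu_H=\frac1N\sum_{j\in H}\sum_{k\notin H}\frac{\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2}\in(0,\infty].
\]
The tier is \textbf{subspace consistent} if $L_H\to0$ in probability. Note that also $L_H=\sum_{j\in H}\sum_{i\notin H}\langle\hat u_i,u_j\rangle^2$. For $H=\{j\}$ we have $N=n-j+1$, $L_j=1-\langle\hat u_j,u_j\rangle^2$, and $\nu_H$ is \eqref{eq:nu}.

\section{Single components}\label{sec:single}

\subsection{Consistency and its rate}

\begin{theorem}\label{th:single}
There are $c,C>0$, depending only on $\kappa$, such that the following hold for all $n$, $d$, $\Sigma$ and $j\le n\wedge d$.
\begin{enumerate}
\item[(a)] $\Prob\big(L_j\ge c\,(1\wedge\nu_j)\big)\ge c$.
\item[(b)] $\Prob(L_j>x\nu_j)\le C/x+C/N$ for every $x>0$.
\item[(c)] Suppose the score distribution has no atoms. For every $\varepsilon>0$ there is $x$, depending only on $\varepsilon$ and that distribution, such that
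\[
\Prob\big(x^{-1}(1\wedge\nu_j)\le L_j\le x\,(1\wedge\nu_j)\big)\ge1-\varepsilon.
\]
\end{enumerate}
In particular, if $N\to\infty$ or there are no atoms, then $\hat u_j$ is consistent if and only if $\nu_j\to0$.
\end{theorem}

Some remarks on the theorem follow.
\begin{itemize}
\item There is no assumption on gaps, on the effective rank, or on $j/n$.
\item Part (c) includes fixed $n$, so all three domains of the Introduction are covered.
\end{itemize}

\subsection{The boundary and strong inconsistency}

When $\nu_j$ does not tend to zero, the angle depends on two further quantities,
\[
T_j=n+\sum_{k\ne j}\frac{\lambda_k}{\lambda_j-\lambda_k},\qquad
V_j=n-\sum_{k\ne j}\frac{\lambda_k^2}{(\lambda_j-\lambda_k)^2}=T_j-N\nu_j .
\]

\begin{theorem}\label{th:boundary}\
\begin{enumerate}
\item[(a)] Suppose that $N\to\infty$ or that there are no atoms. Then $\hat u_j$ is strongly inconsistent whenever
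\[
\sum_{k\ne j}\Big(1\wedge\frac{\lambda_j\lambda_k}{N(\lambda_j-\lambda_k)^2}\Big)\to\infty.
\]
\item[(b)] Suppose that $n\to\infty$, $\limsup j/n<1$ and $\sqrt n\min_{k\ne j}|\lambda_j/\lambda_k-1|\to\infty$. Then
\begin{equation}\label{eq:overlap}
\langle\hat u_j,u_j\rangle^2=\frac{V_j}{T_j}\,\one_{\{V_j>0\}}+o_P(1),
\end{equation}
where the first term is $0$ if $V_j\le0$. If that term stays away from $0$, then $n\hat\lambda_j/\lambda_j=T_j+O_P(\sqrt n)$.
\end{enumerate}
\end{theorem}

\begin{itemize}
\item In the model of \cite{SSM}, the sum in (a) diverges when $d/(n\lambda_j)\to\infty$.
\item Under the hypotheses of (b), $\hat u_j$ is strongly inconsistent exactly when the first term of \eqref{eq:overlap} tends to $0$.
\item For one spike $\lambda$ above a unit bulk, with $d/n\to c$, \eqref{eq:overlap} becomes the limit $((\lambda-1)^2-c)_+/((\lambda-1)^2+c(\lambda-1))$ of \cite{Paul,Nad}.
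\item The ratio $V_j/T_j$ is familiar in the random matrix domain \cite{Ding}, as is the role of the sign of $V_j$ \cite{SC,BS}. What is new is that it holds with no restriction on $d$, on the bulk, or on the number and sizes of the spikes, and with only four moments.
\end{itemize}

\section{Tiered eigenvalues}\label{sec:tier}

\begin{theorem}\label{th:tier}
Parts (a)--(c) of Theorem~\ref{th:single} hold for every $q$-tier $H$, with $(L_H,\nu_H)$ in place of $(L_j,\nu_j)$ and with constants that also depend on $q$. Hence, for fixed $q$, if $N\to\infty$ or there are no atoms, then $H$ is subspace consistent if and only if $\nu_H\to0$. Moreover:
\begin{enumerate}
\item[(d)] If $N\to\infty$, $\nu_H\to0$ and $\lambda_{p+1}/\lambda_{p+m}\to1$, then $n\hat\lambda_i/(N\lambda_i)\to1$ in probability for $i\in H$.
\end{enumerate}
\end{theorem}

\begin{itemize}
\item Theorem~\ref{th:single} is the case $q=1$.
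\item Each spike tier of \cite{SSM} is a $q$-tier for a fixed $q$, and its rate is computed as in Example~\ref{ex:1}. The loss of their last tier, the bulk, is at most the sum of the losses of the spike tiers.
\end{itemize}

\section{Discussion}\label{sec:disc}

Three of the hypotheses cannot be dropped.

First, the exponent four cannot be lowered. Let $\Prob(|z_{1,1}|>x)\asymp x^{-\alpha}$ with $2<\alpha<4$, and let $d=n$, $\lambda_1=\log n$ and $\lambda_k=1$ for $k>1$. Then $\nu_1\to0$. But the largest score makes $\hat\lambda_1$ at least of order $n^{4/\alpha-1}$, so $\langle\hat u_1,u_1\rangle^2\le u_1^T\hat\Sigma u_1/\hat\lambda_1\to0$ in probability.

Second, for bounded $N$ some condition on atoms is needed. If $n=1$, $d=2$ and $\Prob(z_{1,1}=0)>0$, then $\hat u_1=\pm u_2$ with a fixed positive probability, however small $\nu_1$ is.

Third, \eqref{eq:overlap} needs a gap condition. For Gaussian data with $d=2$ and $\lambda_1=\lambda_2$, the direction of $\hat u_1$ is uniform.

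The results also have limits. Convergence is in probability, whereas \cite{SSM} states almost sure limits. The scores are independent, as in \cite{SSM}, whereas \cite{JW,Wahl1,DLH} allow forms of dependence that are not covered here. We do not treat tiers of unbounded size, or the limiting angle at the boundary when $j/n\to1$.

\section{Proofs}\label{sec:proofs}

\subsection{Overview}

We work in the basis $u_1,\dots,u_d$, so that $X$ has independent rows $\lambda_k^{1/2}z_k^T$ with $z_k\in\mathbb R^n$. For an index set $I$, let $X_I$ consist of the rows in $I$, and put $M_I=X_I^TX_I=\sum_{k\in I}\lambda_kz_kz_k^T$. The eigenvalues of an $n\times n$ matrix $M$ are $\mu_1(M)\ge\dots\ge\mu_n(M)$, with $\mu_l=\infty$ for $l\le0$. Thus $s_i:=n\hat\lambda_i=\mu_i(X^TX)$ for $i\le n\wedge d$.

All statements are invariant under rescaling $\Sigma$. For $\lambda\ne1$ put
\[
w=\frac\lambda{1-\lambda},\qquad \omega=w(1+w)=\frac{\lambda}{(1-\lambda)^2},
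\]
and write $w_k,\omega_k$ when $\lambda=\lambda_k$. Then
\begin{equation}\label{eq:w}
|w+\one_{\{\lambda>1\}}|\le\omega,\qquad w^2\le\one_{\{\lambda>1\}}+2\omega .
\end{equation}

For the upper bounds we add the rows one at a time and move a barrier $t$ by $w_k$ at each step. The barrier method is due to Batson, Spielman and Srivastava \cite{BSS}. It was applied to the extreme eigenvalues of sample covariance matrices in \cite{SV,CT}, and related updates of a spectral parameter appear in \cite{CM,Cheng}. Here the barrier lies inside the spectrum, and eigenvalues are meant to jump over it. The potential is chosen to vanish on projections, so that very large $\lambda_k$ cost almost nothing.

For the lower bounds we show that an aligned eigenvector forces the resolvent to be regular near a certain point. We then show that this point barely moves when a row is deleted.

\subsection{Lemmas}

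\begin{lemma}\label{lem:quad}
Let $z,z'$ be independent score rows, and let $B$ be a deterministic symmetric matrix, real or complex.
\begin{enumerate}
\item[(a)] $\E|z^TBz-\tr B|^2\lesssim\|B\|_F^2$ and $\E|z'^TBz|^2=\|B\|_F^2$. The variables $|z^TBz-\tr B|^2$, over all $n$ and all $\|B\|_F\le1$, are uniformly integrable.
\item[(b)] Let $\pi(\delta)=\sup_{n,\,B\succeq0}\Prob(z^TBz<\delta\tr B)$. Then $\pi(1/2)\le1-c(\kappa)<1$. If there are no atoms, then $\pi(\delta)\to0$ as $\delta\to0$.
\item[(c)] If $\Pi$ is an orthogonal projection of rank $\ell\ge1$, then $\Prob(|\Pi z|^2\le0.9\,\ell)\lesssim\ell^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second moments are computed by expansion. By decoupling and two uses of $\E(v^Tz)^4\lesssim|v|^4$, the off-diagonal part of $z^TBz$ has fourth moment $\lesssim\|B\|_F^4$. Truncation splits the centered diagonal part into a term with bounded fourth moment and a term with arbitrarily small variance. This gives (a).

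The first claim in (b) is the Paley--Zygmund inequality. For the second, let $|v|=1$ and $\tau>0$. If all coordinates of $v$ are below $\tau$ in modulus, the Berry--Esseen theorem gives $\Prob(|v^Tz|\le\delta)\lesssim\delta+\tau$. Otherwise, condition on all scores except one with a large coefficient. If there are no atoms, it follows that $\sup_v\Prob(|v^Tz|\le\delta)\to0$. The spectral decomposition of $B$ and Markov's inequality give $\pi(\delta)\le2\sup_v\Prob((v^Tz)^2\le2\delta)$.

In (c), the diagonal part is a sum of independent nonnegative variables with mean $\ell$ and total second moment at most $\kappa\ell$. It falls below $0.95\,\ell$ with probability at most $e^{-c\ell}$. The fourth moment bound handles the off-diagonal part.
\end{proof}

For $M\succeq0$ and $t>0$ outside its spectrum, define
\[
U=t(t-M)^{-1},\qquad f(v)=v(v-1),\qquad \Phi=\tr f(U)=t\tr M(t-M)^{-2},\qquad D=\tr U-t .
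\]
No eigenvalue of $U$ lies in $(0,1)$. So if $\Pi$ is the spectral projection of $M$ on $[0,t)$, then
\begin{equation}\label{eq:proj}
|U-\Pi|\preceq f(U),\qquad (U-\Pi)^2\preceq f(U),\qquad \|U\|\le1+\sqrt\Phi .
\end{equation}

\begin{lemma}\label{lem:step}
Replace a deterministic pair $(M,t)$ by $(M+\lambda zz^T,\,t+w)$, where $z$ is a score row and $\lambda\neq1$. Put
\[
g=1\vee\|U\|,\qquad h=1+\frac{|D|}{\sqrt t},\qquad r=\frac{h(g+|w|)}{\sqrt t},\qquad \gamma=\omega+\frac{w^2\Phi}t ,
\]
and assume $r\le1/4$ and $\Phi\le Bt$. Let $\xi=z^T(t+w-M)^{-1}z-1$ and $\cA=\{w\xi\le1/2\}$.

On $\cA$ the new barrier is not an eigenvalue, the number of eigenvalues above the barrier increases by $\one_{\{\lambda>1\}}$, and
\[
\Delta D=Y+\rho,\qquad \Delta\Phi=\omega\Big(1+\frac{2\Phi}t\Big)+\frac{w^2\Phi^2}{t^2}+Y'+\rho' .
\]
Here $\E Y=\E Y'=0$ and, with constants depending only on $\kappa$ and $B$,
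\[
\E Y^2\lesssim\omega+\frac{\gamma\Phi}t,\qquad \E|\rho|\one_\cA\lesssim\frac{\gamma h}{\sqrt t},\qquad
\E Y'^2\lesssim r^2\gamma\Phi,\qquad \E|\rho'|\one_\cA\lesssim r\gamma .
\]
Also $\Prob(\cA^c)\lesssim w^2h^2/t$. If $h\le3$, and $r$ and $\Phi/t$ are below a small absolute constant, then
\begin{equation}\label{eq:fail}
\Prob(\cA^c)\lesssim\gamma/t+\one_{\{\lambda>1\}}t^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $t'=t+w$, $e=w/t$, $e'=w/t'$, $W=t'(t'-M)^{-1}$ and $F=f(W)$. Since $|e|g\le r^2$, no eigenvalue of $M$ lies between $t$ and $t'$, and
\begin{equation}\label{eq:shift}
W=(1+e)U(1+eU)^{-1}=U-ef(U)(1+eU)^{-1},\qquad F=(1+e)f(U)(1+eU)^{-2}.
\end{equation}
Hence $|\tr W-t'|\lesssim h\sqrt t$, $\tr W^2=\tr W+\tr F\lesssim t$, $\|F\|\lesssim g^2$ and $\tr F=\Phi(1+O(|e|g))$.

Let $x=z^TWz=t'(1+\xi)$, $y=z^TFz$ and $y'=z^TWFz$. Then $|y'|\lesssim gy$, and Lemma~\ref{lem:quad} gives
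\begin{equation}\label{eq:mom}
|\E\xi|\lesssim \frac h{\sqrt t},\quad \operatorname{Var}\xi\lesssim\frac1t,\quad \E y^2\lesssim\Phi^2,\quad \E(y-\Phi)^2\lesssim g^2\Phi+e^2g^2\Phi^2\lesssim r^2t^2 .
\end{equation}
This proves the first bound on $\Prob(\cA^c)$.

The ratio $\det(t'-M-\lambda zz^T)/\det(t'-M)$ equals $(1-\lambda)(1-w\xi)$, which on $\cA$ has the sign of $1-\lambda$. With interlacing, this proves the claim about the count.

The new $U$ is $W+bWzz^TW$, where $b=\lambda/(t'-\lambda x)=e'\chi$ and $\chi=(1-w\xi)^{-1}$. On $\cA$ we have $0<\chi\le2$ and $|\chi-1|\le2|w\xi|$. Also $bx=w+\omega\xi\chi$ and $1+bx=(1+w)\chi$. Since $z^TW^2z=x+y$,
\[
\Delta D=\omega\xi\chi+e'y\chi-e\tr f(U)(1+eU)^{-1}.
\]
Take $Y=\omega(\xi-\E\xi)+e'(y-\E y)$. Then
\[
\rho=\omega\E\xi+(\omega\xi+e'y)(\chi-1)-e^2\tr Uf(U)(1+eU)^{-2}.
\]
The bounds on $Y$ and $\rho$ follow from \eqref{eq:mom} and $\omega\lesssim t$.

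Next, $z^TW^3z=x+y+y'$ gives the identity
\begin{equation}\label{eq:phi}
\tr f(W+bWzz^TW)=\tr F+bx(1+bx)+by(1+2bx)+2by'+b^2y^2 .
\end{equation}
On $\cA$,
\begin{align*}
|bx(1+bx)-\omega|&\lesssim\omega(1+|w|)|\xi|,\\
|by(1+2bx)+2by'-e'(1+2w)y-2e'y'|&\lesssim|e|(g+|w|)\,y\,|w\xi|,\\
|b^2y^2-e^2\Phi^2|&\lesssim e^2|y^2-\Phi^2|+e^2\Phi^2(|w\xi|+|e|).
\end{align*}
By \eqref{eq:mom} and the Cauchy--Schwarz inequality, each right side has mean $\lesssim r\gamma$.

Let $Y'$ be the centered version of $e'(1+2w)y+2e'y'$. Its variance is $\lesssim e^2(g+|w|)^2\Phi^2\lesssim r^2\gamma\Phi$. It remains to evaluate $\tr F-\Phi+e'(1+2w)\tr F+2e'\tr WF$. By \eqref{eq:shift}, an eigenvalue $v$ of $U$ contributes
\[
f(v)\Big[(e-2ev)+e(1+2w)+2ev+O\big(e^2g(g+|w|)\big)\Big].
\]
The total is $2\omega\Phi/t+O(r^2\gamma)$, as required.

Finally we prove \eqref{eq:fail}. Unless $-2<w<-1$, we have $w^2\le2\omega$ and the first bound suffices. If $-2<w<-1$, then $\cA^c$ implies $x<0.75t'$. By \eqref{eq:proj} at $t'$, and the smallness assumptions, $\Pi$ has rank at least $\tr W-\tr F\ge0.97t'$. Also $|\tr(W-\Pi)|\le0.02t'$ and $\|W-\Pi\|_F^2\lesssim\Phi$. So either $|\Pi z|^2\le0.9\operatorname{rank}\Pi$, or $z^T(W-\Pi)z$ is at least $0.1t'$ away from its mean. These events have probability $\lesssim t^{-2}$ and $\lesssim\Phi/t^2\le\gamma/t$ respectively.
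\end{proof}

\subsection{Asymptotic properties of the sample eigenvalues}

Fix a set $I$ of rows with $\lambda_k\ne1$, and relabel them $1,2,\dots$ in decreasing order of $\lambda_k$. Let $p$ of them have $\lambda_k>1$, and suppose $N=n-p\ge1$. Put
\[
t_k=n+\sum_{i\le k}w_i,\qquad\Omega_k=\sum_{i\le k}\omega_i,\qquad V_k=n-\sum_{i\le k}w_i^2=t_k-\Omega_k .
\]
Let $U_k,\Phi_k,D_k$ belong to the pair $(M_{\{1,\dots,k\}},t_k)$, so that $\Phi_0=D_0=0$. The final values are $T,\Omega,V,U,\Phi,D$. We write $\cA_k$ and $\gamma_k$ for the event and the weight of Lemma~\ref{lem:step} at step $k$.

\begin{proposition}\label{prop:A}
There is an event $\cG$, determined by the rows in $I$, such that $\Prob(\cG^c)\lesssim(\Omega+1)/N$ and $\E\Phi\one_\cG\lesssim\Omega$. On $\cG$, the number $T\in[N/2,2N]$ is not an eigenvalue of $M_I$, exactly $p$ eigenvalues exceed it, $|D|\le\sqrt N$ and $\Phi\le N$.
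\end{proposition}

\begin{proof}
Let $c_1$ be a small constant. We may assume $\Omega+1\le c_1N$, since otherwise $\cG=\emptyset$ will do. By \eqref{eq:w}, $t_k$ is within $\Omega$ of $n-(k\wedge p)$, and therefore
\begin{equation}\label{eq:sum}
\sum_kw_k^2t_{k-1}^{-3/2}\lesssim N^{-1/2},\qquad \sum_{k\le p}t_{k-1}^{-2}\lesssim N^{-1}.
\end{equation}
Let $\sigma$ be the first $k$ at which $\cA_k$ fails, $\Phi_k>c_1N$ or $|D_k|>\sqrt N$. Let $\cG=\{\sigma=\infty\}$. At each step $k\le\sigma$, \eqref{eq:w} and \eqref{eq:proj} give $h\le3$ and $r\lesssim(c_1N/t_{k-1})^{1/2}$. So all of Lemma~\ref{lem:step} applies.

By the Cauchy--Schwarz inequality, $|\E Y'\one_\cA|=|\E Y'\one_{\cA^c}|\lesssim r\gamma$. Hence, conditionally on the earlier rows,
\[
\E\,\Phi_k\one_{\cA_k}\le\big(1+C\sqrt N\,w_k^2t_{k-1}^{-3/2}\big)\Phi_{k-1}+C\omega_k .
\]
Let $\bar\Phi_k=\Phi_{k\wedge\sigma}$, set to $0$ from time $\sigma$ on if $\cA_\sigma$ fails. Iterating and using \eqref{eq:sum}, we get $\E\bar\Phi_k\lesssim\Omega$ for all $k$. This bounds $\E\Phi\one_\cG$, and it shows that stopping because of $\Phi$ has probability $\lesssim\Omega/N$.

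It also gives $\E[\gamma_k;\sigma\ge k]\lesssim\omega_k+w_k^2\Omega/t_{k-1}$, and so
\[
\sum_k\E\big[\gamma_kt_{k-1}^{-1/2};\sigma\ge k\big]\lesssim\Omega/\sqrt N,\qquad
\sum_k\E\big[\gamma_kt_{k-1}^{-1};\sigma\ge k\big]\lesssim\Omega/N .
\]
By \eqref{eq:fail}, stopping because of $\cA_k$ has probability $\lesssim(\Omega+1)/N$. The martingale part of the stopped process $D$ has variance $\lesssim\Omega$, and the remainders have total mean modulus $\lesssim\Omega/\sqrt N$. So stopping because of $D$ has probability $\lesssim\Omega/N$.
\end{proof}

\begin{proposition}\label{prop:B}
Suppose $n\to\infty$, $\max_k|w_k|=o(\sqrt n)$, $\Omega=O(n)$ and $\liminf V/n>0$. With probability tending to $1$, exactly $p$ eigenvalues of $M_I$ exceed $T$, and $G=(T-M_I)^{-1}$ exists. It satisfies
\[
\|G\|=o_P(n^{-1/2}),\qquad\tr G=1+O_P(n^{-1/2}),\qquad\tr G^2=(1+o_P(1))/V .
\]
\end{proposition}

\begin{proof}
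Here $t_k\asymp V_k\asymp n$. Put $\varphi_k=t_k^2/V_k-t_k$. Direct expansion gives
\[
\varphi_k-\varphi_{k-1}=\omega_k\Big(1+\frac{2\varphi_{k-1}}{t_{k-1}}\Big)+\frac{w_k^2\varphi_{k-1}^2}{t_{k-1}^2}+O\Big(\frac{w_k^2(1+w_k^2)}n\Big),
\]
and the errors sum to $o(n)$.

Fix $A$ large, then $\eta\le A^{-2}$, then $\delta$ small. At step $k$ put
\[
\epsilon=w_k/\sqrt n,\qquad R=\sqrt n\,(t_k-M_{\{1,\dots,k-1\}})^{-1},\qquad a=|Rz_k|^2 .
\]
Let $\sigma$ be the first $k$ at which one of the following occurs:
\begin{enumerate}
\item[(i)] $\cA_k$ fails or $|\epsilon|a>\delta$;
\item[(ii)] $h_k:=1+|D_k|/\sqrt{t_k}>A$;
\item[(iii)] $|\Phi_k-\varphi_k|>n$;
\item[(iv)] $\|U_k\|>\eta\sqrt n$.
\end{enumerate}
All processes below are stopped at $\sigma$, with the last step omitted in case (i). For $k\le\sigma$ and $n$ large, Lemma~\ref{lem:step} applies with a fixed $B$ and with $r\lesssim1/A$. Moreover $\|R\|_F\lesssim1$ and $\gamma_k\lesssim\bar\gamma_k:=\omega_k+w_k^2$, where $\sum\bar\gamma_k\lesssim n$. Implied constants do not depend on $A,\eta,\delta$.

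\emph{Case (i).} By Lemma~\ref{lem:quad}(a), $n\xi^2$ and $a^2$ are uniformly integrable for fixed $A$. So (i) has conditional probability $o(\epsilon^2)$ at each step, uniformly. Since $\sum\epsilon^2\le1$, the total is $o(1)$.

\emph{Case (ii).} Let $h_k^*=\max_{i\le k}h_i$. Doob's inequality and Lemma~\ref{lem:step} give $\E h_k^*\le C+C\sum_{i\le k}(\bar\gamma_i/n)\E h^*_{i-1}$. By Gronwall's inequality $\E h_k^*\lesssim1$, so (ii) has probability $\lesssim1/A$.

\emph{Case (iii).} The drift of $\Phi_k$ is Lipschitz in $\Phi_{k-1}$, with constant $\lesssim\bar\gamma_k/n$. The same argument gives $\E\max_k|\Phi_k-\varphi_k|\lesssim n/A+o(n)$.

\emph{Case (iv).} Let $S_k=\tr(\sqrt n\,U_k/t_k)^4$, so that $S_0=1/n$. The matrix $\sqrt n\,U_k/t_k$ equals $R+\beta Rzz^TR$, where $z=z_k$ and $\beta=\epsilon\chi$. Expand the fourth power and use $(z^TR^3z)^2\le a\,z^TR^4z$ to get
\[
S_k\le\tr R^4+4\beta z^TR^5z+8\beta^2a\,z^TR^4z+3\beta^4a^4 .
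\]
Also $\tr R^4=S_{k-1}-4\epsilon\tr R^5+O(\epsilon^2S_{k-1})$. So, unless (i) occurs,
\[
S_k\le S_{k-1}+4\epsilon(z^TR^5z-\tr R^5)+C\epsilon^2\big(S_{k-1}+(\sqrt n|\xi|+a)z^TR^4z+\delta^2a^2\big).
\]
The centered term has standard deviation $\lesssim|\epsilon|S_{k-1}$. Removing the event (i) therefore changes its mean by $o(\epsilon^2)S_{k-1}$. Thus $\E S_k\le(1+CA\epsilon^2)\E S_{k-1}+C\delta^2\epsilon^2$, and $\E S_k\lesssim e^{CA}(n^{-1}+\delta^2)$ for all $k$. Case (iv) forces $S_k\gtrsim\eta^4$, so its probability is at most $1/A$ when $\delta$ is small and $n$ is large.

Altogether $\Prob(\sigma<\infty)\lesssim1/A+o(1)$. Letting $A\to\infty$ gives $D=O_P(\sqrt n)$, $\|U\|=o_P(\sqrt n)$ and $\Phi=T^2/V-T+o_P(n)$. Finally $G=U/T$ and $\tr U^2=\Phi+T+D$.
\end{proof}

\subsection{Asymptotic properties of the sample eigenvectors}

\subsubsection{Upper bounds in Theorem~\ref{th:tier}}

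Let $M=M_{H^c}$, $G(t)=(t-M)^{-1}$ and $Q(t)=X_HG(t)X_H^T$. We begin with a deterministic observation.

Suppose $t_\pm>0$ are not eigenvalues of $M$, exactly $p$ eigenvalues of $M$ exceed each of them, and $Q(t_+)\prec I\prec Q(t_-)$. By the inertia formula for Schur complements, $X^TX$ has $p$ eigenvalues in $[t_+,\infty)$ and $p+m$ in $(t_-,\infty)$. So $s_i\in(t_-,t_+)$ for $i\in H$. If $\alpha$ is the $H$-part of $\hat u_i$, the remaining part is $X_{H^c}G(s_i)X_H^T\alpha$. Since $M$ has no eigenvalue in $[t_-,t_+]$, we have $G(s_i)^2\preceq G(t_-)^2+G(t_+)^2$. Hence
\begin{equation}\label{eq:upper}
L_H\le q\tr X_HM\big(G(t_-)^2+G(t_+)^2\big)X_H^T .
\end{equation}

\emph{Proof of (b) and (d).} Since $L_H\le q$, we may assume in (b) that $\nu_H<q/x$, and that $\nu_H+1/N$ is small. Put
\[
\eta=\tfrac12\min\{1,\ \lambda_p/\lambda_{p+1}-1,\ 1-\lambda_{p+m+1}/\lambda_{p+m}\},\quad
\theta_+=(1+\eta)\lambda_{p+1},\quad\theta_-=(1-\eta)\lambda_{p+m},
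\]
omitting terms whose indices are out of range. Then $\eta^{-2}\lesssim1+N\nu_H$.

Apply Proposition~\ref{prop:A} to the eigenvalues $\lambda_k/\theta_\pm$, $k\notin H$. Each $\lambda_k$ is at least half as far from $\theta_+$ as from $\lambda_{p+1}$, and likewise for $\theta_-$ and $\lambda_{p+m}$. So $\Omega_\pm\lesssim N\nu_H$. With $t_\pm=\theta_\pm T_\pm$, on $\cG_+\cap\cG_-$ we have
\[
\theta_\pm\tr G(t_\pm)=1+O(N^{-1/2}),\qquad\theta_\pm^2\|G(t_\pm)\|_F^2\lesssim1/N .
\]
By Lemma~\ref{lem:quad}, $Q(t_\pm)-\operatorname{diag}(\lambda_j/\theta_\pm)_{j\in H}$ has conditional mean squared norm $\lesssim1/N$. So $Q(t_+)\prec I\prec Q(t_-)$, except with probability $\lesssim1/(N\eta^2)\lesssim\nu_H+1/N$.

Given $M$, the right side of \eqref{eq:upper} has mean $\lesssim(\Phi_++\Phi_-)/N$. Its mean on $\cG_+\cap\cG_-$ is therefore $\lesssim\nu_H$, and Markov's inequality gives (b).

For (d), replace $\eta$ by a smaller sequence with $\eta\to0$ and $N\eta^2\to\infty$. Then use $s_i\in(t_-,t_+)$ and $|T_\pm-N|\le\Omega_\pm=o(N)$.

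\emph{Proof of the upper bound in (c).} By (b) and a subsequence argument, it suffices to show $L_H=O_P(\nu_H)$ along sequences with $N$ bounded and $\nu_H\to0$. Scale so that $\lambda_{p+1}=1$. Then $\Omega=\sum_{k\notin H}\omega_k\lesssim\nu_H$.

Call a random matrix \emph{split at $p'$} if its $p'$ largest eigenvalues have reciprocals summing to $O_P(\Omega)$ and the other eigenvalues sum to $O_P(\Omega)$. Equivalently, with probability tending to $1$ exactly $p'$ eigenvalues exceed a given constant $t>0$, and $\Phi=O_P(\Omega)$ at $t$.

Fix a large $\ell$, and delete from $M$ the last $\ell\wedge p$ of the rows $1,\dots,p$. If $p\le\ell$, then $n$ is bounded and the remaining matrix has trace $O_P(\Omega)$, so it is split at $0$. If $p>\ell$, Proposition~\ref{prop:A} shows that it is split at $p-\ell$ on an event of probability $1-O(1/\ell)$. We work on that event.

Now restore the deleted rows one at a time, keeping $t=1$ fixed. We use \eqref{eq:phi} with $W=U$ and $b=(1/\lambda-x)^{-1}$. Here $1/\lambda\le\Omega$ and $y,y'=O_P(\Omega)$. By \eqref{eq:proj}, $x=|\Pi z|^2+O_P(\Omega)$, where $\Pi$ has bounded positive rank. Lemma~\ref{lem:quad}(b) gives $x,\,1/x,\,b=O_P(1)$, and so $bx(1+bx)=b^2x/\lambda=O_P(\Omega)$. Since $\lambda x>1$ with probability tending to $1$, each step raises the splitting index by one. Thus $M$ is split at $p$.

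For fixed $t$ it follows that $Q(t)=X_H\Pi X_H^T/t+o_P(1)$, where $\Pi$ has rank $N\ge m$. The trace of $X_H\Pi X_H^T$ is $O_P(1)$. Its determinant is a product of $m$ successive squared distances, so it has an $O_P(1)$ reciprocal by Lemma~\ref{lem:quad}(b). Hence \eqref{eq:upper} holds with probability close to $1$ for a small constant $t_-$ and a large constant $t_+$. Its right side is $O_P(\Omega)$. Letting $\ell\to\infty$ completes the proof.\qed

\subsubsection{Anchors}

Fix $j\in H$ and scale so that $\lambda_j=1$. For an integer $K\ge1$, call $t$ a \emph{$K$-anchor} of a matrix $M\succeq0$ if $G=(t+\ii\sqrt N-M)^{-1}$ satisfies
\[
0\le t\le KN,\qquad\mu_{p+m}(M)\le t\le\mu_{p-K}(M),\qquad|\tr G-1|\le K/\sqrt N,\qquad\|G\|_F^2\le K/N .
\]
Then at least $N-m+1\ge N/q$ eigenvalues of $M$ lie in $[0,t]$. The $K$-anchors form a compact set. From now on, constants may depend on $K$.

\begin{lemma}\label{lem:anchor}\
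\begin{enumerate}
\item[(a)] A $K$-anchor remains a $K'$-anchor, with $K'=K'(K,q)$, when at most $q$ rows are deleted.
\item[(b)] Two $K$-anchors of the same matrix differ by $O(\sqrt N)$.
\item[(c)] For each $c\in(0,1)$ there is $K=K(c,\kappa,q)$ with the following property. If, given the rows other than $z_j$, the event $\max_{i\in H}\langle\hat u_i,u_j\rangle^2\ge c$ has probability at least $c$, then $M_{\{j\}^c}$ has a $K$-anchor.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The resolvent changes by a matrix of rank at most $q$ and norm at most $2/\sqrt N$, and the eigenvalues interlace.

(b) This is trivial for bounded $N$. Let $t<t'$ be anchors. Only $O(1)$ eigenvalues lie in $[t-2\sqrt N,t'+2\sqrt N]$, and each contributes $O(N^{-1/2})$ to the two traces. For every other eigenvalue $\mu$, the function $s\mapsto\operatorname{Re}(s+\ii\sqrt N-\mu)^{-1}$ decreases on $[t,t']$. For at least $N/q-O(1)$ of them its slope is at most $-c'/N^2$. Hence $(t'-t)/N\lesssim N^{-1/2}$ for large $N$.

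(c) Condition on the other rows, and write $M=M_{\{j\}^c}$, $\mu_l=\mu_l(M)$ and $z=z_j$. Choose $i\in H$ such that $E=\{\alpha^2\ge c\}$ has probability at least $c/q$, where $\alpha=\langle\hat u_i,u_j\rangle$. By interlacing, $s=s_i\in[\mu_i,\mu_{i-1}]$. Let $\Pi$ project onto the eigenvectors of $\mu_i,\dots,\mu_n$. Its rank lies between $N/q$ and $N$.

The vector $v=X^T\hat u_i$ satisfies $|v|^2=s$, $z^Tv=s\alpha$ and $(s-M)v=s\alpha z$. Suppose $E$ holds and $s>0$. Then $z\perp\ker(s-M)$. With $J$ the pseudoinverse of $s-M$,
\begin{equation}\label{eq:secular}
z^TJz=1,\qquad 1+z^TMJ^2z=s|Jz|^2\le\alpha^{-2}\le1/c .
\end{equation}
The inequalities $|\Pi z|\le s|Jz|$ and $1\le z^T\Pi Jz\le|\Pi z||Jz|$ then give
\begin{equation}\label{eq:s}
c|\Pi z|^2\le s\le|\Pi z|^2/c .
\end{equation}
If $E$ holds and $s=0$, then $v=0$. So $z$ lies in the range of $M$ and $z^TM^+z\le1/c$, where $M^+$ is the pseudoinverse. In this case $\Pi z=0$, so \eqref{eq:s} still holds.

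We repeatedly use the following consequence of Chebyshev's inequality. For a given $B$, any event whose probability is bounded below contains a point $z$ with $|z^TBz-\tr B|\lesssim\|B\|_F$.

\emph{Large $N$.} We may shrink $E$, losing at most half its probability, so that $|\Pi z|^2\asymp N$ on it. Then $s\asymp N$ and $|Jz|^2\lesssim1/N$ on $E$. Let $t$ be a median of $s$ given $E$, and put $E_-=E\cap\{s\le t\}$ and $E_+=E\cap\{s\ge t\}$.

For $\tau\in[\mu_i,\mu_{i-1}]$, let $\Gamma(\tau)$ have the eigenvectors of $M$ and the eigenvalues $\pm(|\tau-\mu_l|+\sqrt N)^{-1}$, with the plus sign for $l\ge i$. This matrix is decreasing in $\tau$ and has norm at most $N^{-1/2}$.

On $E_-$ we have $z^T\Pi\Gamma(t)^2z\le|Jz|^2$, and on $E_+$ the same holds with $I-\Pi$ in place of $\Pi$. Both matrices $B$ involved satisfy $\|B\|_F^2\le\tr B/N$. So $\tr B\lesssim1/N+(\tr B/N)^{1/2}$, and therefore $\|\Gamma(t)\|_F^2\lesssim1/N$.

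Next, $|z^T\Gamma(s)z-1|\le\sqrt N|Jz|^2\lesssim N^{-1/2}$ on $E$. By monotonicity, $z^T\Gamma(t)z\le1+CN^{-1/2}$ on $E_-$ and $z^T\Gamma(t)z\ge1-CN^{-1/2}$ on $E_+$. Hence $|\tr\Gamma(t)-1|\lesssim N^{-1/2}$. Each eigenvalue of $G$ differs from the corresponding eigenvalue $\varrho$ of $\Gamma(t)$ by at most $2\sqrt N\varrho^2$. So $t$ is an anchor.

\emph{Bounded $N$.} Shrink $E$ so that $|\Pi z|^2\lesssim1$. Then $t=\mu_i\le s\lesssim1$. Let $B=(I-\Pi)(M+1)^{-1}$. On $E$ we have $z^TBz\le1/c$, by \eqref{eq:secular} or its version for $s=0$. Since $\|B\|_F^2\le\tr B$, we get $\tr B\lesssim1$, and so $\tr(M+1)^{-1}\lesssim1$. As $|t+\ii\sqrt N-\mu|\gtrsim1+\mu$, the point $t$ is an anchor.
\end{proof}

We now set up a leave-one-out formula. Let $M=M_{H^c}$, let $\cE$ be the event that $M$ has a $K$-anchor, and let $t$ be the smallest one. For $k\notin H$, let $\cE_k\supset\cE$ be the event that $M^{(k)}=M-\lambda_kz_kz_k^T$ has a $K'$-anchor, and let $t^{(k)}$ be the smallest one. Both $\cE_k$ and $t^{(k)}$ are independent of $z_k$. By Lemma~\ref{lem:anchor}(a,b), $|t-t^{(k)}|\lesssim\sqrt N$ on $\cE$.

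For $1\le A\le\sqrt N$ put $\zeta=t+\ii A\sqrt N$ and $\zeta_k=t^{(k)}+\ii A\sqrt N$, and define
\[
G=(\zeta-M)^{-1},\quad G_k=(\zeta_k-M^{(k)})^{-1},\quad\xi_k=z_k^TG_kz_k-1,\quad a_k=\lambda_k|Gz_k|^2,\quad b_k=1\wedge\frac{\omega_k}N,
\]
with $b_k=1$ if $\lambda_k=1$. The anchor conditions give, on $\cE_k$ and with expectation over $z_k$,
\begin{equation}\label{eq:Gk}
\|G_k\|_F^2\asymp1/N,\qquad\E|\xi_k|^2\lesssim A^2/N .
\end{equation}
On $\cE$ we have $|\zeta_k-\mu|/|\zeta-\mu|=e^{O(1/A)}$ for all real $\mu$. So the Sherman--Morrison formula and the identity $MG^*G=tG^*G-\operatorname{Re}G$ give
\begin{equation}\label{eq:ak}
a_k=e^{O(1/A)}\frac{\lambda_k|G_kz_k|^2}{|1-\lambda_k-\lambda_k\xi_k|^2},\qquad
\sum_{k\notin H}a_k=\tr MG^*G=t\|G\|_F^2-\operatorname{Re}\tr G\lesssim1 .
\end{equation}
We also use the elementary bound $\lambda_k/(N(1-\lambda_k)^2+\lambda_k^2)\gtrsim b_k$.

\subsubsection{Lower bounds in Theorem~\ref{th:tier}}

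Choose $j\in H$ with the largest inner sum in $\nu_H$. Then $\sum_{k\notin H}b_k\ge1\wedge(\nu_H/q)$. Take $A=1$, fix small $\varepsilon>0$ and any $\delta>0$, and write $\pi=\pi(\delta)$, which we assume is less than $1$. Constants in this proof may depend on $\varepsilon$ and $\delta$.

If $L_H<1/2$, then $\max_{i\in H}\langle\hat u_i,u_j\rangle^2\ge1/(2q)$. By Lemma~\ref{lem:anchor}(a,c) we may choose $K$ so that
\[
\Prob(\{L_H<1/2\}\cap\cE^c)\le\varepsilon .
\]
By \eqref{eq:Gk}, \eqref{eq:ak} and Chebyshev's inequality for $\xi_k$, there is $c>0$ with
\begin{equation}\label{eq:akbk}
\Prob(\cE\cap\{a_k<cb_k\})\le\pi+\varepsilon\qquad\text{for all }k\notin H.
\end{equation}
Markov's inequality, applied to $\one_\cE\sum b_k\one_{\{a_k<cb_k\}}$, then gives
\[
\Prob\Big(\cE\cap\Big\{\sum a_k<c\varepsilon\sum b_k\Big\}\Big)\le\frac{\pi+\varepsilon}{1-\varepsilon}.
\]

Now condition on the rows outside $H$, with $\cE$ holding. Let $\psi\in\mathbb C^d$ have $H$-part $u_j$ and $H^c$-part $X_{H^c}Gz_j$. Direct multiplication shows that $\phi=(\zeta-XX^T)\psi$ is supported on $H$, where it equals $\zeta(u_j-X_HGz_j)$.

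Split $(\zeta-XX^T)^{-1}$ into the terms from $\hat u_i$ with $i\in H$ and those with $i\notin H$. The two expressions for $L_H$ show that its $H^c\times H$ block has norm at most $2\sqrt{L_H/N}$. Therefore
\[
z_j^TMG^*Gz_j=|X_{H^c}Gz_j|^2\le4L_H|\phi|^2/N .
\]
By Lemma~\ref{lem:quad}(a), $|\phi|^2$ has conditional mean $\lesssim N$. So, with conditional probability at least $1-\pi-\varepsilon$, we have both $|\phi|^2\lesssim N$ and $z_j^TMG^*Gz_j\ge\delta\sum a_k$. In that case $L_H\gtrsim\sum a_k$.

Combining the three probability bounds, there is $c'\in(0,1/2]$ such that
\[
\Prob\big(L_H<c'(1\wedge\nu_H)\big)\le1-(1-\pi)^2+O(\varepsilon),
\]
with an absolute constant in the last term. By Lemma~\ref{lem:quad}(b), taking $\delta=1/2$ proves (a), and letting $\delta\to0$ proves the lower bound in (c). This completes the proof of Theorems~\ref{th:tier} and~\ref{th:single}.\qed

\subsubsection{Proof of Theorem~\ref{th:boundary}}

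Take $H=\{j\}$ and $\lambda_j=1$. Then $T=T_j$, $V=V_j$ and $\Omega=N\nu_j$.

\emph{Part (a).} Suppose that $\Prob(\langle\hat u_j,u_j\rangle^2\ge c)\ge2c$ along a subsequence, for some $c>0$. By Lemma~\ref{lem:anchor}(c), $\Prob(\cE)\ge c$ for a suitable fixed $K$. We claim that, for some $c'>0$ and all $k\ne j$,
\[
\Prob(\cE\cap\{a_k<c'b_k\})\le c/2 .
\]
If there are no atoms, this is \eqref{eq:akbk}. If $N\to\infty$, take $A$ to be a large constant. Since $\|G_k\|\le1/(A\sqrt N)$, on $\cE_k$ we have
\begin{equation}\label{eq:conc}
\operatorname{Var}\big(|G_kz_k|^2/\|G_k\|_F^2\big)\lesssim A^{-2},
\end{equation}
and the claim follows from \eqref{eq:Gk} and \eqref{eq:ak}. Summing over $k$ gives $\sum b_k\lesssim\E[\sum a_k;\cE]\lesssim1$, which proves (a).

\emph{Part (b).} Now $N\asymp n$ and $\max|w_k|=o(\sqrt n)$. Passing to subsequences, we may assume that $V/n$ and $\Omega/n$ converge in $[-\infty,\infty]$.

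\emph{Case 1: $\lim V/n>0$ and $\lim\Omega/n<\infty$.} Apply Proposition~\ref{prop:B} to $M=M_{\{j\}^c}$, and put $z=z_j$. By Lemma~\ref{lem:quad}, uniformly over $|s-T|\le A\sqrt n$ for any fixed $A$,
\[
|(s-M)^{-1}z|^2=\frac{1+o_P(1)}V,\qquad z^T(s-M)^{-1}z=1+O_P(n^{-1/2})-(1+o_P(1))\frac{s-T}V .
\]
So the equation $z^T(s-M)^{-1}z=1$ has a root $s=T+O_P(\sqrt n)$ in $(\mu_j(M),\mu_{j-1}(M))$. By interlacing, this root is $s_j$. Since $s$ is not an eigenvalue of $M$, the bound $s|Jz|^2\le\alpha^{-2}$ in \eqref{eq:secular} is an equality. Hence $\langle\hat u_j,u_j\rangle^2=(1+o_P(1))V/T$.

\emph{Case 2: otherwise.} We have $V\le n$, $T=V+\Omega$ and $|T-N|\le\Omega$, so $T\ge N/2$ whenever $V>0$. Thus the first term of \eqref{eq:overlap} tends to $0$, and we must prove strong inconsistency.

Suppose it fails. As in part (a), along a subsequence $\Prob(\cE)\ge c$ and $\sum b_k\lesssim1$. Since $\max\omega_k=o(n)$, this means $\Omega=O(n)$. We show that $\liminf V/n>0$, which is a contradiction. Let $A$ be a large constant. Implied constants below do not depend on $A$.

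On $\cE$ we have $\|G_k\|_F=(1+O(1/A))\|G\|_F$, because deleting a row changes the resolvent by a rank one matrix of norm at most $2/(A\sqrt N)$. By \eqref{eq:Gk}, \eqref{eq:ak} and \eqref{eq:conc}, uniformly in $k$,
\[
\Prob\big(\cE\cap\{a_k<(1-CA^{-1/2})\,\omega_k\|G\|_F^2\}\big)\lesssim1/A+o(1).
\]
We apply Markov's inequality to the total weight $\omega_k$ of these exceptional indices, and then use \eqref{eq:ak} and $\tr G=1+O(A/\sqrt n)$. On $\cE$, outside an event of probability $O(A^{-1/2})+o(1)$, this gives
\begin{equation}\label{eq:Om}
\Omega\le t-\|G\|_F^{-2}+O(nA^{-1/2})+o(n).
\end{equation}

Next, $\zeta\tr G=n+\sum_{k\ne j}\lambda_kz_k^TGz_k$, and the left side is $t+O(A\sqrt n)$. By the resolvent identity, the $k$th term differs by $O(\sqrt n\,a_k)$ from
\[
\tau_k=\lambda_kz_k^T(\zeta_k-M)^{-1}z_k=w_k+\frac{\omega_k\xi_k}{1-w_k\xi_k}.
\]
As a diagonal entry of $X_{H^c}(\zeta_k-M)^{-1}X_{H^c}^T$, it satisfies $|\tau_k|\le1+|\zeta_k|/\operatorname{Im}\zeta_k\lesssim\sqrt n$. Separating the events $|w_k\xi_k|\le1/2$ and $|w_k\xi_k|>1/2$, and using \eqref{eq:Gk}, we get
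\[
\sum_k\E\big[|\tau_k-w_k|;\cE_k\big]\lesssim\sum_k\Big(\frac{A\omega_k}{\sqrt n}+\sqrt n\,\frac{A^2w_k^2}n\Big)\lesssim A^2\sqrt n .
\]
Hence $t=T+o_P(n)$ on $\cE$.

For large $A$ and $n$, this estimate and \eqref{eq:Om} hold together with positive probability. Since $\|G\|_F^{-2}\ge N/K$ on $\cE$, we conclude that
\[
V=T-\Omega\ge N/K-O(nA^{-1/2})-o(n).
\]
For $A$ large the right side is at least a positive multiple of $n$. This is the required contradiction.\qed

\end{document}
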